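\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\syz}{syz}

\begin{document}

\title{On weak lifting without syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonzerodivisor in a Noetherian ring $T$. Dao proved that the annihilator $I$ of a weakly liftable $T/(f)$-module satisfies $(I^2:f)\subseteq I$, and that $(JI:f)$ is integral over $J$ modulo $I$ for every ideal $J$. We deduce this theorem from the definition of weak lifting by one cancellation of $f$. We also give short proofs of his socle criteria and his graded obstruction for cyclic modules. The proofs use neither the syzygy criterion of Auslander, Ding and Solberg nor the theory of purity and approximately Gorenstein rings.
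\end{abstract}

\maketitle

\section{Introduction: Obstructions to weak lifting}

Throughout, rings are commutative and Noetherian, and modules are finitely generated. Fix a nonzerodivisor $f$ in a ring $T$ and put $R=T/(f)$. An $R$-module is \textit{liftable} to $T$ if it is isomorphic to $L/fL$ for a $T$-module $L$ on which $f$ is a nonzerodivisor. A direct summand of such a module is \textit{weakly liftable}.

Grothendieck asked whether all $R$-modules lift when $T$ is complete regular local and $R$ is regular. Hochster \cite{Ho1} answered this negatively, using an elementary obstruction to lifting cyclic modules. Auslander, Ding and Solberg \cite{ADS} later introduced weak lifting and characterized it by a splitting of the first syzygy modulo $f$. Dao \cite{Dao} then took up the following problem.

\begin{ques}
What does weak liftability of $M$ say about the ideal $\Ann_T(M)$? For cyclic $M$, when can it be decided by a single ideal membership test?
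\end{ques}

His main general result, \cite[Theorem 3.2]{Dao}, addresses the first part. Its proof starts from a presentation $M=G/W$ with $G$ free over $T$. It uses \cite{ADS} to split the map $M\to W/fW$, derives from the splitting a containment of submodules of $G$, and converts that into a containment of ideals. For the second part, \cite[Theorem 4.9]{Dao} gives socle criteria in dimensions zero and one. That proof also uses Hochster's theorem on cyclic purity over approximately Gorenstein rings \cite{Ho2}, two lemmas on irreducible ideals, and a family of such ideals built from the canonical ideal. We know of no other proofs of these theorems. The recent work of Sinha and Tripathi on cyclic modules \cite[Sections 2 and 4]{ST} also starts from the criterion of \cite{ADS} and from Dao's results.

The point of this note is that one need not replace the given lift by a syzygy. If $M$ is a summand of $L/fL$ and $x\in L$ represents an element of $M$, then $\Ann_T(M)x\subseteq fL$, and $f$ can be cancelled in $L$. This proves the main theorem at once. Cancelling $f$ is of course an old device: it underlies Hochster's obstruction for cyclic lifts, and Dao uses it in $G$, after the splitting is in hand, in his first proof of \cite[Lemma 3.3]{Dao}. Here it is applied to an arbitrary weak lift, which makes the splitting theorem unnecessary.

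Section 2 fixes notation. Section 3 proves the main theorem (Theorem \ref{main}), citing nothing. Section 4 proves the other two theorems of \cite{Dao}, the graded obstruction (Theorem \ref{graded}) and the socle criteria (Theorem \ref{socle}). Only the last of these needs outside facts, namely the textbook ones in Proposition \ref{canonical}. Section 5 contains two remarks on a question from \cite{Dao}. The statements of the three theorems are Dao's, and our contribution is the proofs. Numbering in \cite{Dao} refers to the arXiv version.

\section{Notations and preliminary results}

Let $M$ be a direct summand of $L/fL$, where $f$ is a nonzerodivisor on $L$, and let $I=\Ann_T(M)$. We write $\pi\colon L\to L/fL\to M$ for the projection. Any $z\in M\subseteq L/fL$ is the class of some $x\in L$. Since $Iz=0$, this element satisfies
\begin{equation}\label{rep}
\pi(x)=z \qquad\text{and}\qquad Ix\subseteq fL .
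\end{equation}
This is the only consequence of weak liftability that we use.

\begin{dfn}[{\cite[Definition 2.4]{Dao}}]
For ideals $I,J$ of $T$, let $\Int_I(J)$ be the set of $v\in T$ such that
\[
v^n+a_1v^{n-1}+\dots+a_n\in I
\]
for some $n\geq 1$ and some $a_i\in J^i$.
\end{dfn}

We write $I^{(2)}$ for the ideal of those $a\in T$ such that $sa\in I^2$ for some $s\in T$ which is a nonzerodivisor on $T/I$. Thus $I^2\subseteq I^{(2)}\subseteq I$, and $I/I^{(2)}$ is a torsion-free $T/I$-module.

The following standard facts are needed only for Theorem \ref{socle}. See \cite[Section 3.1, Definition 3.3.1, Theorems 3.3.4 and 3.3.10]{BH}.

\begin{prop}\label{canonical}
Let $S$ be a local ring with residue field $k$.
\begin{enumerate}
\item If $S$ is Gorenstein of dimension $0$, then $S$ is an injective $S$-module.
\item Suppose $S$ is Cohen--Macaulay of dimension $1$ with canonical module $\omega$. Then the natural map $S\to\Hom_S(\omega,\omega)$ is bijective, $\Ext^1_S(k,\omega)\cong k$, and $\Ext^1_S(N,\omega)=0$ for every torsion-free (hence zero or maximal Cohen--Macaulay) $S$-module $N$.
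\end{enumerate}
\end{prop}

\section{The annihilator of a weakly liftable module}

Here is the main theorem. Dao also assumes that $T$ is an algebra over a local ring, in order to apply \cite{ADS}. We do not need that assumption.

\begin{thm}[{\cite[Theorem 3.2]{Dao}}]\label{main}
Let $f$ be a nonzerodivisor in $T$, let $M$ be a $T/(f)$-module which is weakly liftable to $T$, and put $I=\Ann_T(M)$. Then:
\begin{enumerate}
\item $(I^2:f)\subseteq I$;
\item $(JI:f)\subseteq\Int_I(J)$ for every ideal $J$ of $T$;
\item $(JI:f)\subseteq\rad(I+J)$ for every ideal $J$ of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $fv\in JI$. Given $z\in M$, choose $x$ as in \eqref{rep}. Then
\[
fvx\in JIx\subseteq fJL .
\]
Cancelling $f$ gives $vx\in JL$, and applying $\pi$ gives $vz\in JM$. Hence $vM\subseteq JM$.

For $J=I$ this says $vM=0$, which is (1). In general we use the determinant trick. Take generators $z_1,\dots,z_n$ of $M$ and write $vz_i=\sum_j a_{ij}z_j$ with $a_{ij}\in J$. Multiplying by the adjugate matrix shows that
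\[
\det(v\delta_{ij}-a_{ij})=v^n+a_1v^{n-1}+\dots+a_n \qquad (a_i\in J^i)
\]
kills $M$, so it lies in $I$. This is (2). It also gives $v^n\in I+J$, which is (3).
\end{proof}

\begin{eg}[Hochster \cite{Ho1}; Dao {\cite[Example 3.5]{Dao}}]
Take $T=\mathbb Z_{(2)}[[x,y,z,a,b,c]]$ and $f=2$. Put $A=xa$, $B=yb$, $C=zc$ and
\[
I=(2,x^2,y^2,z^2,a^2,b^2,c^2,A+B+C).
\]
The element $v=AB+BC+CA$ satisfies $2v=(A+B+C)^2-A^2-B^2-C^2\in I^2$, whereas $v\notin I$ by \cite{Ho1}. So no weakly liftable module has annihilator $I$.
\end{eg}

The same argument works modulo a regular sequence. In that setting the liftable $R$-modules are the $L\otimes_TR$ with $\Tor_i^T(L,R)=0$ for all $i>0$, and the weakly liftable ones are their direct summands.

\begin{prop}\label{sequence}
Let $R=T/\mathfrak a$, where $\mathfrak a$ is generated by a regular sequence $f_1,\dots,f_c$. Let $M$ be a weakly liftable $R$-module, $I=\Ann_T(M)$, and $J$ an ideal of $T$. If $\sum_r f_rv_r\in JI$, then $v_rM\subseteq JM$ for every $r$.
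\end{prop}

\begin{proof}
Let $M$ be a summand of $L/\mathfrak aL$ with $\Tor_1^T(L,R)=0$, and let $\pi\colon L\to M$ be the projection. If $x\in L$ represents $z\in M$, then $Ix\subseteq\mathfrak aL$. So $\sum f_rv_rx=\sum f_ry_r$ for some $y_r\in JL$. The Koszul homology $H_1(f_1,\dots,f_c;L)\cong\Tor_1^T(L,R)$ vanishes, so $v_rx-y_r\in\mathfrak aL$ for every $r$. Applying $\pi$ gives $v_rz\in JM$.
\end{proof}

Taking all but one of the $v_r$ to be zero, we get the three containments of Theorem \ref{main} for each $f_r$. This recovers \cite[Corollary 3.6]{Dao}.

\section{Cyclic modules}

In this section $I$ is a proper ideal of $T$ containing the nonzerodivisor $f$, and $S=T/I$ is regarded as an $R$-module. The criterion below is contained in \cite[Lemma 4.1]{Dao}, where it is derived from \cite{ADS}; see \cite[Lemma 12]{ST} for a reformulation. We prove it by writing down the maps.

\begin{lem}\label{split}
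The module $S$ is weakly liftable to $T$ if and only if there is a $T$-linear map $g\colon I\to S$ with $g(f)=1$.
\end{lem}

\begin{proof}
If $S$ is weakly liftable, choose $x$ as in \eqref{rep} for $z=1$. For $a\in I$ there is a unique element $ax/f$ of $L$ whose product with $f$ is $ax$. Put $g(a)=\pi(ax/f)$. This is $T$-linear, and $g(f)=\pi(x)=1$.

Conversely, such a map $g$ kills $fI$, so it induces a left inverse of the map $S\to I/fI$, $1\mapsto f$. Thus $S$ is a direct summand of $I/fI$, and $f$ is a nonzerodivisor on $I$.
\end{proof}

The graded obstruction follows by taking constant terms.

\begin{thm}[{\cite[Theorem 4.4]{Dao}}]\label{graded}
Let $T=\bigoplus_{n\geq0}T_n$ be graded, with $T_0=k$ a field. Suppose that $I$ is generated by forms of degree $a$, that $f$ is a form of degree $a$, and that $I\neq(f)$. If $I$ has a presentation matrix whose entries are forms of degree $b<a$, then $S$ is not weakly liftable to $T$.
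\end{thm}

\begin{proof}
Suppose $g$ is as in Lemma \ref{split}, and let $f_1,\dots,f_n$ be the generators in the given presentation. The ideal $I$ is proper, so $a>0$ and elements of $S$ have well-defined constant terms. Let $c_i\in k$ be the constant term of $g(f_i)$.

Each column $(r_i)$ of the matrix satisfies $\sum r_ig(f_i)=0$ in $S$. Since $S_b=T_b$, the degree $b$ part of this equation reads $\sum r_ic_i=0$ in $T$. So $f_i\mapsto c_i$ defines a $T$-linear map $G\colon I\to T$. The maps $G$ and $g$ give the same constant terms on the $f_i$, hence on all of $I$. In particular $G(f)$ has constant term $1$.

For a form $h\in I$ of degree $a$, the degree $a$ part of the equation $hG(f)=fG(h)$ now gives $h\in kf$. Thus $I=(f)$, a contradiction.
\end{proof}

We turn to the socle criteria. In dimension one, a single exact sequence takes the place of approximation by irreducible ideals. Duality is a familiar tool for detecting free summands; for related uses see \cite[Lemmas 9.3 and 9.4]{IKM} and \cite[Section 3]{LM}.

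\begin{thm}[{\cite[Theorem 4.9]{Dao}}]\label{socle}
Let $(T,m,k)$ be local.
\begin{enumerate}
\item Let $S$ be Gorenstein of dimension $0$, and let $u\in T$ map to a generator of its socle. Then $S$ is weakly liftable to $T$ if and only if $uf\notin I^2$.
\item Let $S$ be Cohen--Macaulay of dimension $1$ and generically Gorenstein, with a proper canonical ideal $\omega=J/I$. Let $u\in T$ map to a generator of the socle of $T/J$. Then $S$ is weakly liftable to $T$ if and only if $uf\notin IJ+I^{(2)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $S$ is weakly liftable, and let $g$ be as in Lemma \ref{split}. Then $g(uf)$ is the image of $u$ in $S$. Also $g(I^2)=0$, and hence $g(I^{(2)})=0$, because $S$ is torsion-free over itself. In case (1) we have $g(uf)\neq0$, so $uf\notin I^2$. In case (2) we have $g(uf)\notin\omega$ while $g(IJ+I^{(2)})\subseteq\omega$, so $uf\notin IJ+I^{(2)}$.

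For the converses it suffices, by Lemma \ref{split} and rescaling, to find a linear map $I\to S$ taking $f$ to a unit.

(1) If $uf\notin I^2$, the kernel of the map $S\to I/I^2$, $1\mapsto f$, does not contain the simple socle of $S$. So the kernel is zero. Since $S$ is self-injective the map has a left inverse, and this takes $f$ to $1$.

(2) Let $C=I/I^{(2)}$ and let $c\in C$ be the class of $f$. The hypothesis says that $uc\notin\omega C$. Put $N=\omega C+Suc$. Since $mu\subseteq J$, we have $N/\omega C\cong k$. As $N\subseteq C$ is torsion-free, Proposition \ref{canonical} gives an exact sequence
\[
\Hom_S(N,\omega)\to\Hom_S(\omega C,\omega)\to\Ext^1_S(k,\omega)\to 0,
\]
with $\Ext^1_S(k,\omega)\neq0$. So some map $\varphi\colon\omega C\to\omega$ does not extend to a map $N\to\omega$.

For $y\in C$, the endomorphism $w\mapsto\varphi(wy)$ of $\omega$ is multiplication by a unique element $g(y)\in S$. By uniqueness, $g\colon C\to S$ is linear. It agrees with $\varphi$ on $\omega C$, since
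\[
g(wy)=wg(y)=\varphi(wy)\qquad(w\in\omega,\ y\in C).
\]
If $g(c)$ were not a unit, then $g(uc)=ug(c)$ would lie in $\omega$, and $g|_N\colon N\to\omega$ would extend $\varphi$. So $g(c)$ is a unit, and the composite $I\to C\to S$ is the required map.
\end{proof}

\begin{rmk}
In (2) the ideal $J$ must be proper for $T/J$ to have a socle generator, so this is implicit in Dao's statement. The generically Gorenstein hypothesis serves only to embed the canonical module as an ideal.
\end{rmk}

\section{Miscellaneous remarks}

Let $(T,m)$ be local and let $M$ be a $T$-module. Dao considers the set of $f\in\Ann_T(M)$ for which $M$, as a $T/(f)$-module, is not weakly liftable, and the corresponding set for lifting. He asks whether these sets are ideals \cite[Section 6, question 3]{Dao}. For weak lifting of $M=T/I$, he proves this when $T/I$ is approximately Gorenstein \cite[Proposition 5.3]{Dao}. For nonzerodivisors $f$, the setting of this note, that hypothesis can be dropped.

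\begin{prop}\label{locus}
Let $I$ be a proper ideal of $T$, and let $K\subseteq I$ be the ideal
\[
K=\bigcap_{g\in\Hom_T(I,T/I)}g^{-1}(m/I).
\]
For a nonzerodivisor $f\in I$, the $T/(f)$-module $T/I$ fails to be weakly liftable if and only if $f\in K$.
\end{prop}

\begin{proof}
We have $f\notin K$ exactly when some $g$ takes $f$ to a unit. Apply Lemma \ref{split}.
\end{proof}

For decomposable modules, neither set need be an ideal.

\begin{eg}
Let $T=k[[x,y]]$ and $M=T/(x,y^2)\oplus T/(x^2,y)$, so that $\Ann_T(M)=m^2$. Since $x^2\in m(x,y^2)$, Proposition \ref{locus} shows that the first summand is not weakly liftable for $f=x^2$. Hence neither is $M$. By symmetry the same holds for $f=y^2$. For $f=x^2+y^2$, however, $M$ lifts to $T/(x)\oplus T/(y)$.
\end{eg}

\end{document}
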